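\documentclass[12pt,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title{{\sc Optimal Rates and Uniform Inference in Fixed-$T$ Panel Threshold Regression with Interactive Fixed Effects}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Existing fixed-$T$ theory for threshold regression with interactive fixed effects requires a threshold effect that shrinks like $N^{-\alpha}$ with $0<\alpha<1/2$, and a rank condition on the loadings. This paper removes both requirements. We find the optimal rate of convergence for every bounded threshold effect, whether fixed, shrinking or zero, and whether a jump or a kink. The common correlated effects estimator attains this rate, and we derive its limit theory over the whole range. We then construct a confidence set for the threshold that is uniformly asymptotically valid and whose diameter has the optimal order. The optimal rate and uniform validity remain attainable without the rank condition if $T$ exceeds twice the number of factors, and this bound is sharp.
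\end{abstract}

\section{Introduction}\label{sect:intro}

How well a threshold can be located depends on how much the regression function changes there. A large jump reveals it almost exactly, a kink much less so, and a very small change not at all. Researchers seldom know which of these situations they face. Yet the usual theory is derived for one situation at a time.

Hansen (1999a) showed that panels with many units, $N$, and few periods, $T$, are enough for threshold estimation when the unobserved effects are additive. Miao et al.\ (2020) and Barassi et al.\ (2023) allow interactive effects but need a large $T$. Ditzen, Karavias and Westerlund (2026), henceforth DKW, combine interactive effects with a fixed $T$ by using the common correlated effects (CCE) approach of Pesaran (2006). Their main theorems give the rate $N^{1-2\alpha}$ and a Brownian limit for the threshold estimator when the threshold effect is $\delta_0=N^{-\alpha}c_0$ with $\alpha\in(0,1/2)$. For a fixed effect they obtain consistency but no rate, and in their simulations the coverage of a nominal 95\% interval then falls as low as 14.6\%. They also need the average loading matrix of the regressors to have rank equal to the number of factors, $m$.

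More is known when there are no factors. Chan (1993) treats fixed jumps and Hansen (2000) shrinking ones. Hidalgo et al.\ (2019, 2022) treat kinks, for which they obtain a cube-root rate and a minimax lower bound. On inference, the pairs bootstrap fails at a fixed jump (Yu, 2014), while a smoothed bootstrap works there (Seijo and Sen, 2011). Cho and Kirch (2022) give bootstrap intervals that adapt to fixed or shrinking mean shifts, and Yu and Phillips (2023) propose least favourable critical values for weak effects. For short dynamic panels with additive effects, Gong and Seo (2022) give a grid bootstrap that is uniformly valid across kinks and jumps. They assume that the threshold is identified, and their GMM estimator converges at rate $N^{1/4}$ at a kink and $N^{1/2}$ at a jump. We know of no confidence set, even for a cross-section, that has been shown to be valid uniformly over all these cases and to have optimal length in each.

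The purpose of this paper is to provide such a theory in the model of DKW. Let $j$ be the jump and $\kappa$ the change of slope at the threshold, and put
\begin{equation}\label{eq:rate}
r_N:=\min\{1,\ (N\|j\|^2)^{-1},\ (N\kappa^2)^{-1/3}\}.
\end{equation}
We show four things. First, the error of DKW's estimator is $O_p(r_N)$ uniformly over all bounded effects, and no estimator does better. Second, the same rate is attainable with no rank condition and no factor model for the regressors if $T>2m$, while for $T\le 2m$ the parameters need not be identified. Third, the possible limits of the likelihood ratio (LR) statistic are of three types, which we describe. Fourth, a single bootstrap gives confidence sets with uniformly correct asymptotic level and diameter $O_p(r_N)$, with or without the rank condition.

Section \ref{sect:mod} presents the model and the procedures, Section \ref{sect:asy} the results, and Section \ref{sect:concl} concludes. The proofs are in the appendix.

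\section{Model and toolbox}\label{sect:mod}

The model is
\begin{equation}
y_{i,t}=\beta_0'x_{i,t}+\delta_0'w_{i,t}\I(z_{i,t}>\gamma_0)+e_{i,t},\qquad e_{i,t}=\mu_i'f_t+\varepsilon_{i,t}.
\end{equation}
The $k$ regressors $x_{i,t}=(z_{i,t},x_{i,t}^{o\prime})'$ include the threshold variable. The switching regressors are $w_{i,t}:=S'(1,x_{i,t}')'$, where $S$ is a known $(k+1)\times l$ matrix of rank $l$. DKW's model is the case in which the first row of $S$ is zero. The threshold $\gamma_0$ lies in a compact interval $\Gamma$ of length $|\Gamma|>0$. Let $H_i(\gamma)$ have rows $w_{i,t}'\I(z_{i,t}>\gamma)$, and put $W_i(\gamma):=[X_i,H_i(\gamma)]$ and $\theta_0:=(\beta_0',\delta_0')'$. Stacking over time gives
\begin{equation}
y_i=W_i(\gamma_0)\theta_0+e_i,\qquad e_i=F\mu_i+\varepsilon_i .
\end{equation}
With $p_{i,t}:=(1,x_{i,t}^{o\prime})'$, the jump $j$ and the slope change $\kappa$ in \eqref{eq:rate} are defined by
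\begin{equation}
\delta_0'w_{i,t}=j'p_{i,t}+\kappa(z_{i,t}-\gamma_0).
\end{equation}
Note that $\|j\|^2+\kappa^2$ is of the same order as $\|\delta_0\|^2$.

We write $\|\cdot\|$ for the Frobenius norm, $\sigma_n(A)$ for the $n$-th largest singular value of $A$, and $A^+$ for its Moore--Penrose inverse. Also, $P_A:=AA^+$, $Q_A:=I_T-P_A$, and a bar denotes a cross-section average.

Given a $T\times T$ orthogonal projection $\hat Q$, let
\begin{equation}
SSR(\gamma):=\min_\theta\sum_{i=1}^N\|\hat Q(y_i-W_i(\gamma)\theta)\|^2,\qquad LR(\gamma):=SSR(\gamma)-SSR(\hat\gamma),
\end{equation}
where $\hat\gamma$ is the smallest minimizer of $SSR$ on $\Gamma$. Let $\hat\theta=(\hat\beta',\hat\delta')'$ be the minimizing $\theta$ at $\hat\gamma$. With $\hat Q=Q_{\bar X}$, $\hat\gamma$ is DKW's estimator once the left endpoint of $\Gamma$ is added to their grid. They then re-estimate the slopes using $Q_{\bar W}$, where $\bar W:=\bar W(\hat\gamma)$.

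If $m<k$, then $Q_{\bar X}$ has lower rank than $Q_F$ and cannot converge to it. For distribution theory we therefore regularize the averages, as in Juodis (2022). Let $\hat m$ be the number of singular values of $\bar X$ above $N^{-1/4}$. Let $q(A)$ be the projection off the first $\hat m$ left singular vectors of $A$, and use $\hat Q=q(\bar X)$. If $\hat m=k$, this is $Q_{\bar X}$.

Our second estimator does not estimate $F$. It needs only an upper bound $\bar m$ on $m$. For $\pi=(\theta,\gamma)\in\mathbb R^{k+l}\times\Gamma$ write $M_i(\pi):=W_i(\gamma)\theta$, and define
\begin{equation}\label{eq:T}
\mathcal T(\pi):=\sup_{\tilde\pi}\Big\{\sigma_{\bar m+1}\Big(\sum_{i}(y_i-M_i(\pi))D_i'\Big)-\frac12\lambda_{\min}\Big(\sum_iD_iD_i'\Big)\Big\},\quad D_i:=M_i(\tilde\pi)-M_i(\pi).
\end{equation}
Let $\check\pi=(\check\theta,\check\gamma)$ be any point with $\mathcal T(\check\pi)\le\inf\mathcal T+1$. At the true value, the first matrix in \eqref{eq:T} has rank at most $m$ apart from noise. At a false value, taking $\tilde\pi$ to be the truth adds a matrix of full rank. Building an estimator from pairwise comparisons is an idea of Birg\'e (2006) and Baraud et al.\ (2017). Counting true and fitted factors together is familiar from large panels (see Zhu, 2019).

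We now turn to confidence sets of level $1-\phi$. Choose a bandwidth $h$ with $h\to0$ and $\sqrt Nh\to\infty$, put $\ell_N:=N^{-1/2}\log N$, and fix an arbitrarily small $\iota>0$. Write $\E^*$ for the bootstrap expectation. The steps are as follows.
\begin{enumerate}
\item Compute the residuals $\hat e_i:=y_i-W_i(\hat\gamma)\hat\theta$, without defactoring them.
\item Draw $N$ pairs $(X_i^*,e_i^*)$ with replacement from $\{(X_i,\hat e_i)\}$. Add an independent uniform $[-h,h]$ variable to each $z_{i,t}^*$.
\item For a candidate $(\gamma,\delta)$, set $y_i^*:=H_i^*(\gamma)\delta+e_i^*$ and
\[
SSR^*(s):=\min_\theta\Big\{\sum_i\|q(\bar X^*)(y_i^*-W_i^*(s)\theta)\|^2+2N\theta'\E^*[W_1^*(s)'\hat Qe_1^*]\Big\}.
\]
Let $cv_1(\gamma,\delta)$ be the $1-\phi$ quantile of $LR^*:=SSR^*(\gamma)-\inf_{s\in\Gamma}SSR^*(s)$.
\item Report
\[
CI_1:=\Big\{\gamma\in\Gamma:\ LR(\gamma)\le\iota+\sup_{\|\delta-\hat\delta\|\le\ell_N}cv_1(\gamma,\delta)\Big\}.
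\]
\end{enumerate}
Without the rank condition, we take the residuals in step 1 from $\check\pi$. We put $D_i^*:=M_i^*(\tilde\pi)-H_i^*(\gamma)\delta$, and let $cv_2(\gamma,\delta)$ be the $1-\phi$ quantile of
\[
\mathcal T^*:=\sup_{\tilde\pi}\Big\{\Big\|\sum_i(e_i^*D_i^{*\prime}-\E^*e_i^*D_i^{*\prime})\Big\|-\frac12\lambda_{\min}\Big(\sum_iD_i^*D_i^{*\prime}\Big)\Big\}.
\]
The confidence set is then
\[
CI_2:=\Big\{\gamma\in\Gamma:\ \inf_\theta\mathcal T(\theta,\gamma)\le\iota+\sup_{\|\delta-\check\delta\|\le\ell_N}cv_2(\gamma,\delta)\Big\}.
\]

The ingredients of this algorithm have precedents. Test inversion follows Hansen (1999b), smoothing Seijo and Sen (2011), and recentring Hall and Horowitz (1996). The supremum over $\delta$ follows Berger and Boos (1994). The constant $\iota$ guards against atoms in the limit, as in Andrews and Shi (2013).

\section{Asymptotic results}\label{sect:asy}

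\subsection{Assumptions}

The dimensions $T$, $k$ and $l$ are fixed and $N\to\infty$. All parameters and distributions may depend on $N$. ``Uniformly'' means uniformly over all data generating processes that meet the stated assumptions with common $c$, $C$, $\Gamma^+$, $\nu$ and modulus of continuity. Here $\Gamma^+$ is a compact interval with $\Gamma$ in its interior.

Put $R_i:=(1+\|X_i\|)(1+\|e_i\|)$, and let $\bar P_N$ be the average over $i$ of the laws of $(X_i,e_i)$. Let $\Pi_{N,t}(z)$ be the conditional law under $\bar P_N$ given $z_t=z$, multiplied by the density of $z_t$ at $z$. Thus $\bar P_N=\int\Pi_{N,t}(z)\,dz$ on $\{z_t\in\Gamma^+\}$.

\begin{assumption}[Model]\label{ass:mod}
The pairs $(X_i,e_i)$ are independent across $i$, $\E(\varepsilon_i|X_i)=0$, $F$ is non-random with rank $m<T$, and $\|\delta_0\|\le C$.
\end{assumption}

\begin{assumption}[Moments]\label{ass:mom}
$\E R_i^4\le C$. On $\Gamma^+$, $z_{i,t}$ has a density $f_{i,t}$ with $f_{i,t}(z)\E(R_i^4|z_{i,t}=z)\le C$. For $t\ne t'$, the pair $(z_{i,t},z_{i,t'})$ has a density bounded by $C$ on $\Gamma^+\times\Gamma^+$.
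\end{assumption}

\begin{assumption}[Support]\label{ass:sup}
The law of $X$ under $\bar P_N$ is at least $c(\lambda\otimes\nu)^{\otimes T}$. Here $\lambda$ is Lebesgue measure on $\Gamma^+$, and $\nu$ is a law for $x^o$ with bounded support and nonsingular covariance matrix.
\end{assumption}

\begin{assumption}[Rank]\label{ass:rank}
$\E X_i=F\Lambda_i$ for some non-random $\Lambda_i$, and $\sigma_m(F\bar\Lambda)\ge c$.
\end{assumption}

\begin{assumption}[Continuity]\label{ass:cont}
The maps $z\mapsto\Pi_{N,t}(z)$ are equicontinuous on $\Gamma^+$ in the bounded Lipschitz metric.
\end{assumption}

There is no lower bound on $\|\delta_0\|$. Serial correlation and conditional heteroskedasticity are allowed, and the loadings $\mu_i$ may be non-random or may depend on $X_i$. Assumptions \ref{ass:mom}, \ref{ass:sup} and \ref{ass:cont} are primitive conditions that take the place of DKW's high-level Assumptions 3.5 and 3.7; the two sets are not formally nested. They hold, for example, in DKW's model $X_i=F\Lambda_i+V_i$ with bounded factors and loadings, if $V_i$ is Gaussian with covariance eigenvalues bounded away from zero and infinity, and $\varepsilon_i$ is independent of $V_i$ with bounded fourth moments.

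\subsection{Results}

\begin{theorem}\label{th:rate}
Suppose that Assumptions \ref{ass:mod}--\ref{ass:sup} hold. Let $\hat Q$ be any nonzero, possibly data-dependent, orthogonal projection with $\hat QP_F=O_p(N^{-1/2})$. Then, uniformly,
\[
\hat\gamma-\gamma_0=O_p(r_N),\qquad \sqrt N(\hat\theta-\theta_0)=O_p(1),\qquad LR(\gamma_0)=O_p(1).
\]
The slope rate also holds if $\theta_0$ is re-estimated at $\hat\gamma$ with a second such projection. Under Assumption \ref{ass:rank}, the condition on $\hat Q$ is met by $q(\bar X)$, by $Q_{\bar X}$ if $T>k$, and by $Q_{\bar W}$ if $T>k+l$.
\end{theorem}

For a jump of order $N^{-\alpha}$ with $\alpha\in(0,1/2)$, this gives the rates in DKW's Theorem 3.1. For a fixed jump it gives the rate $N$, which they leave open, and for a fixed kink the rate $N^{1/3}$. The slopes are $\sqrt N$-consistent even when $\gamma_0$ is not identified. With $q(\bar X)$, the condition $T>k+l$ of DKW is reduced to $T>m$. The next result shows that $r_N$ is the optimal order near every parameter value.

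\begin{theorem}\label{th:lower}
Suppose that Assumptions \ref{ass:mod}--\ref{ass:sup} hold, and that $\varepsilon_i\sim N(0,\sigma_\varepsilon^2I_T)$ is independent of $(X_i,\mu_i)$, with $\sigma_\varepsilon^2\ge c$. Let $0<\epsilon\le\min(1,|\Gamma|)/2$, and let $\gamma_1\in\Gamma$ satisfy $|\gamma_1-\gamma_0|=\epsilon r_N$. Let $\Prob_n$ be the law of the data when the threshold is $\gamma_n$, all else being equal. There is a constant $C_1$, not depending on $N$, $\epsilon$, $\theta_0$ or $\gamma_0$, such that the following hold.
\begin{itemize}
\item[(a)] Every estimator $\tilde\gamma$ has $\max_{n=0,1}\Prob_n(|\tilde\gamma-\gamma_n|\ge\epsilon r_N/2)\ge(1-C_1\sqrt\epsilon)/2$.
\item[(b)] Every confidence set $CI$ with coverage at least $1-\phi$ under both laws has $\Prob_0(\mathrm{diam}\,CI\ge\epsilon r_N)\ge1-2\phi-C_1\sqrt\epsilon$.
\end{itemize}
The value of \eqref{eq:rate} under $\Prob_1$ is at most $4r_N$.
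\end{theorem}

The bound holds even if $F$, the loadings and $\theta_0$ are known. Interactive effects thus cost nothing in terms of rates. This remains true without the rank condition.

\begin{theorem}\label{th:free}\
\begin{itemize}
\item[(a)] If Assumptions \ref{ass:mod}--\ref{ass:sup} hold, $m\le\bar m$ and $T>2\bar m$, then $\check\gamma-\gamma_0=O_p(r_N)$ and $\sqrt N(\check\theta-\theta_0)=O_p(1)$ uniformly.
\item[(b)] If $m<T\le2m$, then for any two values of $(\theta_0,\gamma_0)$ there are two processes that have these values, meet Assumptions \ref{ass:mod}--\ref{ass:sup} for some constants, and generate the same data.
\end{itemize}
\end{theorem}

Part (a) allows weak factors, more factors than regressors, and factors that do not enter the regressors. The example behind part (b) uses loadings that depend on $X_i$.

We next consider limit distributions. Under Assumptions \ref{ass:mom} and \ref{ass:cont}, every sequence of processes has a subsequence along which $m$ is constant and
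\begin{equation}\label{eq:conv}
\gamma_0\to\gamma_\infty,\quad Q_F\to Q,\quad \bar P_N\Rightarrow P,\quad \Pi_{N,t}(z)\Rightarrow\Pi_t(z)\ \text{uniformly on }\Gamma^+,
\end{equation}
and along which one of the following three cases applies:
\begin{itemize}
\item[(W)] $\sqrt N\delta_0\to c_0$, possibly zero;
\item[(G)] $r_N\to0$, $Nr_N\to\infty$, $(Nr_N)^{1/2}j\to\bar j$ and $(Nr_N^3)^{1/2}\kappa\to\bar\kappa$;
\item[(P)] $\delta_0\to\delta_\infty$ and $j\to j_\infty\ne0$.
\end{itemize}
In cases (G) and (P) we may also assume that $(\Gamma-\gamma_0)/r_N$ converges to a closed interval $\mathcal U$. This is $\mathbb R$ if $\gamma_\infty$ is interior to $\Gamma$.

Put $A:=\int X\,dP$ and $\Omega(s,s'):=\int W(s)'QW(s')\,dP$. Let $G(s)$ be a centred Gaussian process with covariance $\int\psi(s)\psi(s')'dP$, where
\begin{equation}\label{eq:psi}
\psi(s):=W(s)'Qe-\int\tilde W(s)'QXA^+\tilde e\;dP(\tilde X,\tilde e).
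\end{equation}
The second term is the effect of estimating the factors. In case (G), let $\mathbb B$ be a two-sided Brownian motion and put $\mathcal Y(u):=2\mathbb B(\mathcal V(u))-|\mathcal D(u)|$, where
\begin{align*}
\mathcal V(u)&:=\sum_t\int_0^u\!\!\int(\bar j'p_t+\bar\kappa a)^2(Qe)_t^2\,d\Pi_t(\gamma_\infty)\,da,\\
\mathcal D(u)&:=\sum_tQ_{tt}\int_0^u\!\!\int(\bar j'p_t+\bar\kappa a)^2\,d\Pi_t(\gamma_\infty)\,da .
\end{align*}
In case (P), take for each $t$ an independent Poisson process of points $(a,X,e)$ with intensity $\|j_\infty\|^{-2}da\otimes\Pi_t(\gamma_\infty)$. Let $\mathcal Y(u)$ be the sum of
\begin{equation}\label{eq:jumps}
-2\,\mathrm{sgn}(u)\,\delta_\infty'w_t\,(Qe)_t-Q_{tt}(\delta_\infty'w_t)^2
\end{equation}
over all $t$ and all points with $\min(u,0)<a\le\max(u,0)$.

\begin{theorem}\label{th:lim}
Suppose that Assumptions \ref{ass:mod}--\ref{ass:cont} and \eqref{eq:conv} hold, and let $\hat Q=q(\bar X)$.
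\begin{itemize}
\item[(a)] In case (W), $LR(\gamma_0)\to_d\sup_{s\in\Gamma}L(s)-L(\gamma_\infty)$, where
\[
L(s):=\|\Omega(s,s)^{-1/2}\{G(s)+\Omega(s,\gamma_\infty)(0',c_0')'\}\|^2 .
\]
\item[(b)] In cases (G) and (P), jointly and with $G$ independent of $\mathcal Y$,
\[
LR(\gamma_0)\to_d\sup_{u\in\mathcal U}\mathcal Y(u),\qquad\sqrt N(\hat\theta-\theta_0)\to_d\Omega(\gamma_\infty,\gamma_\infty)^{-1}G(\gamma_\infty).
\]
\item[(c)] Jointly with (b), $(\hat\gamma-\gamma_0)/r_N$ converges in distribution to the smallest maximizer of $\mathcal Y$ on $\mathcal U$. In case (P) this statement assumes that the law of \eqref{eq:jumps} has no atoms.
\end{itemize}
\end{theorem}

Consider case (G) with $\mathcal U=\mathbb R$. If $\bar\kappa=0$ or $\bar j=0$, then $\mathcal V$ is proportional to $\mathcal D$, and $\sup\mathcal Y$ is a multiple of Hansen's (2000) variable $\xi=\sup_r[2\mathbb B(r)-|r|]$. The first of these is the setting of DKW, and the second that of Hidalgo et al.\ (2019). If both $\bar j$ and $\bar\kappa$ are nonzero, proportionality can fail.

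In case (P), critical values based on $\xi$ can be too small even for symmetric, homoskedastic errors. Take $k=l=1$, $w_{i,t}=z_{i,t}$, $\gamma_0=1$ in the interior of $\Gamma$, $\delta_0=3$ and $F=(1,0,\dots,0)'$. Let $\varepsilon_{i,t}$ be i.i.d.\ and independent of the regressors, equal to $\pm3$ with probability $1/18$ each and to zero otherwise. Its variance is one. On each side of the origin, the first nonzero jump of $\mathcal Y$ equals 9 with probability $1/18$. The 95\% interval $\{\gamma:LR(\gamma)\le7.35\}$ therefore has limiting coverage at most $(17/18)^2<0.9$. The sets of Section \ref{sect:mod} do not have this problem.

\begin{theorem}\label{th:ci}
Suppose that Assumptions \ref{ass:mod}--\ref{ass:sup} and \ref{ass:cont} hold. For $n=1$, suppose also that Assumption \ref{ass:rank} holds and $\hat Q=q(\bar X)$. For $n=2$, suppose instead that $m\le\bar m$ and $T>2\bar m$.
\begin{itemize}
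\item[(a)] $\liminf_{N\to\infty}\inf\Prob(\gamma_0\in CI_n)\ge1-\phi$, where the infimum is over all processes that meet the assumptions.
\item[(b)] $\sup_{\gamma\in CI_n}|\gamma-\gamma_0|=O_p(r_N)$ uniformly.
\item[(c)] In Theorem \ref{th:lim} (b), suppose that $r_N\log^2N\to0$ and that $\sup_{\mathcal U}\mathcal Y$ has a unique $1-\phi$ quantile $x_\phi$. Then the critical value used by $CI_1$ at $\gamma_0$ converges in probability to $x_\phi+\iota$.
\end{itemize}
\end{theorem}

By Theorem \ref{th:lower} (b), the diameter in part (b) is of optimal order when $\phi<1/2$. Part (c) covers all $\alpha\in[0,1/2)$, for jumps and for kinks. It says that, apart from $\iota$, $CI_1$ uses the critical value that one would choose if the limit distribution were known.

\section{Conclusions}\label{sect:concl}

In short panels with interactive effects, the threshold can be estimated at the optimal rate \eqref{eq:rate} whatever the size and shape of the threshold effect. Confidence sets of the same order are available with uniformly valid asymptotic level. Neither result needs the CCE rank condition when $T>2m$.

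Some limits should be noted. Optimality refers to rates and not to constants. The set $CI_1$ may be conservative for very weak effects, and $CI_2$ may be conservative in general. Computing $\check\pi$ requires solving a non-convex min--max problem, although its dimension does not grow with $N$. Lagged dependent variables are not covered, and we have not studied small-sample performance.

\appendix
\section{Proofs}

It suffices to show that every sequence of data generating processes has a subsequence along which the claim holds. We therefore fix such a sequence. The constants $c$ and $C$ may change from line to line, ``w.p.a.1'' means with probability approaching one, and outer probability is used where needed.

\subsection{Basic bounds}

To treat the sample and the bootstrap together, we call any sequence of $N$ independent pairs $(X_i,e_i)$ an \emph{array}. The objects $R_i$, $\bar P_N$ and $\Pi_{N,t}$ are defined for it as before. Fix continuous, compactly supported functions $\chi$ and $\chi^o$ with values in $[0,1]$, such that $\chi=0$ on $\Gamma$, $\chi>0$ on $\Gamma^+\setminus\Gamma$, and $\chi^o=1$ on the support of $\nu$. Put
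\[
\chi_0(X):=\prod_t\chi(z_t)\chi^o(x_t^o),\qquad\chi_t(X):=\chi^o(x^o_t)\prod_{t'\ne t}\chi(z_{t'}).
\]
If $\chi_0(X)>0$, then $W(s)$ is the same for all $s\in\Gamma$, and we write it as $W$. An array is \emph{regular} if the following hold for large $N$.
\begin{itemize}
\item[(R1)] $\E R_i^2\le C$, and $\E[R_i^2\I(z_{i,t}\in J)]\le C|J|$ for all intervals $J\subset\Gamma$. Moreover, $\lim_{M\to\infty}\limsup_N\max_i\E[R_i^2\I(R_i>M)]=0$.
\item[(R2)] $\int\chi_0(a'Wv)^2d\bar P_N\ge c\|a\|^2\|v\|^2$ for all $a$ and $v$. Moreover, $\lambda_{\min}(\int\chi_tp_tp_t'\,d\Pi_{N,t}(z))\ge c$ for all $t$ and almost all $z\in\Gamma$.
\end{itemize}

The sample is regular. Condition (R1) follows from Assumption \ref{ass:mom}, and the second part of (R2) from Assumption \ref{ass:sup}. For the first part, consider the probability measure proportional to $(\chi\lambda\otimes\nu)^{\otimes T}$. Under it the entries of $Wv$ are i.i.d., so the second moment of $a'Wv$ is at least $\|a\|^2$ times their variance. With $v=(v_1',v_2')'$, this variance vanishes only if $x'v_1+w'v_2\I(z>\max\Gamma)$ is constant. The region to the left of $\Gamma$ then gives $v_1=0$, and the region to the right gives $v_2=0$. The variance is thus a positive definite quadratic form in $v$.

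Let $\gamma_N\in\Gamma$ and let $\delta_N$ be bounded. For the sample these are the true values. Define $j$, $\kappa$ and $r_N$ from them, and let $J_s:=(\min(s,\gamma_N),\max(s,\gamma_N)]$. For $v\in\mathbb R^{k+l}$ and $s\in\Gamma$, put
\begin{align*}
&g_i(s):=(H_i(s)-H_i(\gamma_N))\delta_N,\qquad D_i:=W_i(s)v+g_i(s),\\
&Z:=\sum_ie_iD_i',\qquad\Sigma:=\sum_iD_iD_i',\\
&\mathcal I(\Delta):=N(\|j\|^2\Delta+\kappa^2\Delta^3),\qquad\rho^2:=N\|v\|^2+\mathcal I(|s-\gamma_N|).
\end{align*}
In the sample, $D_i=M_i(\theta_0+v,s)-M_i(\theta_0,\gamma_0)$. We have $\mathcal I(r_N)\le2$, and $\mathcal I(r_N)\ge1$ if $r_N<1$. Also, $K\mathcal I(\Delta)\le\mathcal I(K\Delta)\le K^3\mathcal I(\Delta)$ for $K\ge1$. Hence $\rho$ is bounded if and only if $\sqrt Nv$ and $(s-\gamma_N)/r_N$ are bounded.

The $t$-th entry of $g_i(s)$ is $-\mathrm{sgn}(s-\gamma_N)\delta_N'w_{i,t}\I(z_{i,t}\in J_s)$. Let $\bar g_i(\Delta):=\sup_{|s-\gamma_N|\le\Delta}\|g_i(s)\|$. Since $|\delta_N'w_{i,t}|\le C(1+\|X_i\|)(\|j\|+|\kappa||z_{i,t}-\gamma_N|)$, (R1) gives
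\begin{align}
&\sum_i\E[\bar g_i(\Delta)^2(1+\|e_i\|)^2]\le C\mathcal I(\Delta),\label{eq:g2}\\
&\sum_i\E[\bar g_i(\Delta)(1+\|X_i\|+\|e_i\|)]\le C\sqrt{N\Delta\,\mathcal I(\Delta)}.\label{eq:g1}
\end{align}

\begin{lemma}\label{lem:max}
If the pairs $(\zeta_i,z_i)$ are independent, with $\zeta_i$ a vector and $z_i$ a scalar, then
\[
\E\sup_J\Big\|\sum_i\{\zeta_i\I(z_i\in J)-\E\zeta_i\I(z_i\in J)\}\Big\|^2\le64\sum_i\E\|\zeta_i\|^2,
\]
where the supremum is over all intervals.
\end{lemma}

\begin{proof}
Symmetrize with independent random signs, which costs a factor 4. Condition on the pairs and order them by $z_i$. Each sum is a difference of two partial sums of a martingale, which costs another factor 4. Doob's inequality gives the last factor 4.
\end{proof}

\begin{lemma}\label{lem:basic}
For a regular array there is $c>0$ such that, for all $\eta>0$ and $K<\infty$, the following hold uniformly in $(v,s)$:
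\begin{itemize}
\item[(a)] $\|Z-\E Z\|\le\eta\rho^2+O_p(1)$;
\item[(b)] $\|\E Z\|\le C\sqrt N\rho$;
\item[(c)] $\lambda_{\min}(\Sigma)\ge c\rho^2-O_p(1)$;
\item[(d)] $\tr\,\Sigma=O_p(1)$ on $\{\rho\le K\}$.
\end{itemize}
\end{lemma}

\begin{proof}
We first note that, for any process $Y$,
\begin{equation}\label{eq:peel}
\E\sup_{|s-\gamma_N|\le\Delta}\|Y(s)\|^2\le C\mathcal I(\Delta)\ \text{ for all }\Delta\quad\Longrightarrow\quad\|Y(s)\|\le\eta\mathcal I(|s-\gamma_N|)+O_p(1).
\end{equation}
Indeed, for each fixed $n$, $Y$ is $O_p(1)$ on $|s-\gamma_N|\le2^nr_N$. If $r_N=1$, this covers $\Gamma$ for large $n$. Otherwise $\mathcal I(2^nr_N)\ge2^n$. By Chebyshev's inequality, the probability that $\|Y(s)\|>\eta\mathcal I(|s-\gamma_N|)$ somewhere on $2^nr_N<|s-\gamma_N|\le2^{n+1}r_N$ is then at most $8C\eta^{-2}2^{-n}$. This is summable in $n$.

By Lemma \ref{lem:max}, the part of $Z-\E Z$ due to $W_i(s)v$ is $\|v\|O_p(\sqrt N)$, which is at most $\eta N\|v\|^2+O_p(1)$. The part due to $g_i(s)$ meets the premise of \eqref{eq:peel}, by Lemma \ref{lem:max} and \eqref{eq:g2}. This proves (a). Parts (b) and (d) follow from (R1), \eqref{eq:g1} and \eqref{eq:g2}.

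For (c), let $a$ be a unit vector. If $\chi_0(X_i)>0$, then $g_i(s)=0$. By (R2) and the law of large numbers for finitely many bounded variables, w.p.a.1 and for all $a$, $v$ and $s$,
\[
a'\Sigma a\ge\sum_i\chi_0(X_i)(a'W_iv)^2\ge cN\|v\|^2 .
\]
By (R1), also $\sum_i\|W_i(s)v\|^2\le CN\|v\|^2$ w.p.a.1. Hence
\[
\sum_i(a'g_i(s))^2\le2a'\Sigma a+CN\|v\|^2\le C\,a'\Sigma a .
\]
Choose $t$ with $a_t^2\ge1/T$. If $\chi_t(X_i)>0$, then no period other than $t$ can fall in $J_s$. Therefore
\[
\sum_i(a'g_i(s))^2\ge T^{-1}Y_t(s),\qquad Y_t(s):=\sum_i\chi_t(X_i)(\delta_N'w_{i,t})^2\I(z_{i,t}\in J_s).
\]
Let $b$ be the first coordinate vector. By (R2),
\[
\E Y_t(s)\ge cN\int_{J_s}\|j+\kappa(z-\gamma_N)b\|^2dz\ge c\,\mathcal I(|s-\gamma_N|).
\]
The last step uses $\int_0^\Delta(a_0+a_1z)^2dz\ge c(a_0^2\Delta+a_1^2\Delta^3)$. The summands of $Y_t$ are bounded, so Lemma \ref{lem:max} and \eqref{eq:g2} show that $Y_t-\E Y_t$ meets the premise of \eqref{eq:peel}. Thus $Y_t(s)\ge c\,\mathcal I(|s-\gamma_N|)-O_p(1)$ for each $t$, which proves (c).
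\end{proof}

\subsection{Rates}

\begin{proof}[Proof of Theorem \ref{th:rate}]
Assumption \ref{ass:mod} gives $Q_F\E Z=0$. The reduction in the sum of squares from moving from the truth to $(\theta_0+v,s)$ is therefore
\begin{equation}\label{eq:L}
\mathcal L(v,s)=2\tr[\hat Q(Z-\E Z)]+2\tr(B\,\E Z)-\tr(\hat Q\Sigma),
\end{equation}
with $B=\hat QP_F=O_p(N^{-1/2})$. Since $\hat Q\ne0$, we have $\tr(\hat Q\Sigma)\ge\lambda_{\min}(\Sigma)$. Lemma \ref{lem:basic} with a small $\eta$ now gives, uniformly in $(v,s)$,
\begin{equation}\label{eq:loc}
\mathcal L(v,s)\le-c\rho^2+O_p(1).
\end{equation}
Because $\mathcal L(0,\gamma_0)=0$, we get $\rho=O_p(1)$ at the estimator and $LR(\gamma_0)\le\sup\mathcal L=O_p(1)$. We also get
\begin{equation}\label{eq:LRlow}
LR(s)\ge c\,\mathcal I(|s-\gamma_0|)-O_p(1)\quad\text{uniformly in }s.
\end{equation}
With a second projection, the re-estimated slopes maximize the corresponding $\mathcal L(\cdot,\hat\gamma)$. The maximum is at least $\mathcal L(0,\hat\gamma)$, which is $O_p(1)$ by Lemma \ref{lem:basic}. So \eqref{eq:loc} again gives $\rho=O_p(1)$.

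Under Assumption \ref{ass:rank}, $P_F=(\E\bar X)(\E\bar X)^+$ and $\bar X-\E\bar X=O_p(N^{-1/2})$. If $\hat Q\bar X=0$, then $\hat QP_F=-\hat Q(\bar X-\E\bar X)(\E\bar X)^+=O_p(N^{-1/2})$. This covers $Q_{\bar X}$ and $Q_{\bar W}$. Finally, $\hat m=m$ w.p.a.1, and then $q(\E\bar X)=Q_F$. The map $q$ is continuously differentiable near any matrix $A$ of rank $m$, because the $m$-th eigenvalue of $AA'$ is separated from the next. Its derivative at $A$ in the direction $V$ is
\begin{equation}\label{eq:dq}
-Q_AVA^+-(Q_AVA^+)'.
\end{equation}
Hence $q(\bar X)-Q_F=O_p(N^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Reveal $(X_i,\mu_i)$ to the observer. By \eqref{eq:g2}, the Kullback--Leibler divergence is at most $\sum_i\E\|g_i(\gamma_1)\|^2/(2\sigma_\varepsilon^2)\le C\mathcal I(\epsilon r_N)\le C\epsilon$. Pinsker's inequality bounds the total variation distance by $C_1\sqrt\epsilon$. Part (a) follows because the two events $\{|\tilde\gamma-\gamma_n|<\epsilon r_N/2\}$ are disjoint. For (b), $CI$ contains both $\gamma_0$ and $\gamma_1$ with $\Prob_0$-probability at least $1-2\phi-C_1\sqrt\epsilon$.

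Moving the threshold leaves $\kappa$ unchanged, so the last claim is immediate unless $r_N=(N\|j\|^2)^{-1}$. In that case $|\kappa|r_N\le\|j\|$, and the jump at $\gamma_1$ has norm at least $(1-\epsilon)\|j\|\ge\|j\|/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:free}]
(a) Write $\pi_0:=(\theta_0,\gamma_0)$. At $\pi=\pi_0$, the first matrix in \eqref{eq:T} is $Z$. Since $P_FZ$ has rank at most $\bar m$ and $Q_F\E Z=0$, Lemma \ref{lem:basic} gives
\begin{equation}\label{eq:T0}
\mathcal T(\pi_0)\le\mathcal T^\circ:=\sup_{v,s}\{\|Q_F(Z-\E Z)\|-\tfrac12\lambda_{\min}(\Sigma)\}=O_p(1).
\end{equation}
At $\pi=(\theta_0+v,s)$, choose $\tilde\pi=\pi_0$. The first matrix in \eqref{eq:T} is then $\Sigma-Z$. The rank of $\E Z$ is at most $\bar m$ and $T\ge2\bar m+1$, so Weyl's inequality gives
\[
\sigma_{\bar m+1}(\Sigma-\E Z)\ge\sigma_{2\bar m+1}(\Sigma)\ge\lambda_{\min}(\Sigma).
\]
Therefore, uniformly in $(v,s)$,
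\begin{equation}\label{eq:Tlow}
\mathcal T(\theta_0+v,s)\ge\tfrac12\lambda_{\min}(\Sigma)-\|Z-\E Z\|\ge c\rho^2-O_p(1).
\end{equation}
Together with \eqref{eq:T0}, this shows that $\rho=O_p(1)$ at $\check\pi$.

(b) Let the two values be $\pi_0$ and $\pi_1$. Take $X_i$ uniform on a box that contains the support in Assumption \ref{ass:sup}, and take $\varepsilon_i$ standard normal and independent of $X_i$. Since $T\le2m$, there are $F_0$ and $F_1$ of rank $m$ whose columns together span $\mathbb R^T$. We can thus write $M_i(\pi_0)-M_i(\pi_1)=F_1\mu_{1,i}-F_0\mu_{0,i}$, where the loadings are bounded functions of $X_i$. The two processes then produce the same $y_i$.
\end{proof}

\subsection{Limit distributions}

A regular array is \emph{convergent} with limit $(P,\Pi,Q)$ if the following hold.
\begin{itemize}
\item[(C1)] $\bar P_N\Rightarrow P$, and $\Pi_{N,t}(z_N)\Rightarrow\Pi_t(z)$ whenever $z_N\to z$ in $\Gamma$. The function $R^2$ is uniformly integrable along these sequences of measures.
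\item[(C2)] For $z\in\Gamma$ and $t'\ne t$, the set $\{z_t=z\}$ is $P$-null, the set $\{z_{t'}=z\}$ is $\Pi_t(z)$-null, and $\int Qe\,w_t'\,d\Pi_t(z)=0$. Moreover, $\max_i\|\E[Qe_i\otimes W_i(s)]\|\to0$ for each $s\in\Gamma$.
\end{itemize}

The measures $\bar P_N$ and $\Pi_{N,t}(z)$ of the sample lie in the weakly compact set on which the integral of $R^4$ is at most $C$. Assumption \ref{ass:cont} and the Arzel\`a--Ascoli theorem therefore give \eqref{eq:conv} along a subsequence, and (C1) follows. The null sets in (C2) come from the density bounds. The moment statements come from $\E(Q_Fe_i|X_i)=0$. In both cases, continuity extends the property from almost all $z$ to all $z$.

The three cases are exhaustive along subsequences. If $r_N$ stays away from zero, then $\sqrt N\delta_N$ is bounded. If $r_N\to0$ and $Nr_N$ is bounded, then $r_N=(N\|j\|^2)^{-1}$ for large $N$, so $j$ stays away from zero.

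We use three standard facts about sums of independent processes $Y_{N,i}(s)$ on a compact interval. In the first two, each coordinate of $Y_{N,i}$ is a sum of a fixed number of terms of the form $\zeta_{N,i}\I(z_{N,i}>s)$.
\begin{itemize}
\item[(F1)] If $\sum_i\E|\zeta_{N,i}|$ is bounded and $\sum_i\E|\zeta_{N,i}|\I(|\zeta_{N,i}|>\eta)\to0$ for every $\eta>0$, then $\sum_i(Y_{N,i}-\E Y_{N,i})\to_p0$ uniformly. This follows from Lemma \ref{lem:max} by truncation.
\item[(F2)] Suppose that $\sum_i\E\zeta_{N,i}^2$ is bounded and that the Lindeberg condition holds. Suppose also that the covariance kernel of the sum and $\sum_i\E\|Y_{N,i}(s)-Y_{N,i}(s')\|^2$ converge uniformly to continuous limits. Then $\sum_i(Y_{N,i}-\E Y_{N,i})$ converges weakly, in the uniform metric, to a continuous Gaussian process (Pollard, 1990, Theorem 10.6).
\item[(F3)] Consider independent finite point processes whose probabilities of being nonempty tend to zero uniformly. Suppose that their probabilities of having two or more points have a sum tending to zero, and that each has at most $T$ points. If their total mean measure converges weakly, then their superposition converges to the Poisson process with the limiting mean measure (Grigelionis, 1963).
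\end{itemize}

Put $v=\tau/\sqrt N$. In cases (G) and (P), also put $s=\gamma_N+r_Nu$, and extend all processes in $u$ as constants beyond the ends of $(\Gamma-\gamma_N)/r_N$. Let $V_N:=\sqrt N(\bar X-\E\bar X)$.

\begin{lemma}\label{lem:lim}
Let the array be convergent, let $\gamma_N\to\gamma_\infty$, and let $(\gamma_N,\delta_N)$ be in case (W), (G) or (P). On bounded sets of the local parameters,
\[
\big(Q(Z-\E Z),\ \Sigma,\ N^{-1/2}\E Z\big)
\]
converges in distribution. The limit depends only on $(P,\Pi,Q)$, $\gamma_\infty$, $\mathcal U$ and the constants that define the case. Convergence is in the uniform metric, up to a Skorokhod time change of $u$ in case (P). If $\max_i\|Q\E X_i\|\to0$, then it is joint with that of $QV_N$.
\end{lemma}

\begin{proof}
\emph{Case (W).} Put $\bar D:=W(s)\tau+(H(s)-H(\gamma_\infty))c_0$. The entries of all the processes are polynomials in $\tau$ whose coefficients are sums of the kind in (F1) and (F2). Their integrability conditions follow from (R1). The relevant moments converge for each $s$ by (C1) and (C2), and uniformly because (R1) makes them equicontinuous. Hence $\Sigma\to_p\int\bar D\bar D'dP$ and $N^{-1/2}\E Z\to\int e\bar D'dP$. The pair $(Q(Z-\E Z),QV_N)$ has a Gaussian limit. The means of $Qe_i\otimes W_i(s)$ and $QX_i$ tend to zero uniformly in $i$, so the limiting covariances are the second moments of $(Qe\bar D',QX)$ under $P$.

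\emph{Cases (G) and (P).} Restrict $u$ to $[-K,K]$, and call the corresponding set of $s$ the window. Write
\[
D_i=N^{-1/2}W_i(\gamma_N)\tau+g_i(s)+N^{-1/2}(W_i(s)-W_i(\gamma_N))\tau .
\]
By (R1), Lemma \ref{lem:max} and \eqref{eq:g1}, the following are all $O_p(r_N^{1/2})$: the contributions of the last term, the cross products of the first two terms in $\Sigma$, and the contribution of $g_i$ to $N^{-1/2}\E Z$. The processes therefore split into two parts. The slope part converges as in case (W), with $\bar D=W(\gamma_\infty)\tau$. The threshold part is
\[
\Big(Q\sum_i(e_ig_i'-\E e_ig_i'),\ \sum_ig_ig_i'\Big).
\]
Put $u_{i,t}:=(z_{i,t}-\gamma_N)/r_N$. Let $\varphi$ be continuous with $|\varphi|\le CR^2$. For an interval $J$ within the local range, (C1) and dominated convergence give
\begin{equation}\label{eq:local}
\frac1{Nr_N}\sum_i\E[\varphi(u_{i,t},X_i,e_i)\I(u_{i,t}\in J)]\to\int_J\!\int\varphi(a,X,e)\,d\Pi_t(\gamma_\infty)\,da .
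\end{equation}
If we keep only units that have a second period in the window, the left side tends to zero. This follows from (C2), the portmanteau theorem and uniform integrability.

In case (G), the nonzero entries of $g_i$ are $-\mathrm{sgn}(u)(Nr_N)^{-1/2}(j_N'p_{i,t}+\kappa_Nu_{i,t})$, where $j_N\to\bar j$ and $\kappa_N\to\bar\kappa$. Since $Nr_N\to\infty$, (C1) gives the integrability conditions in (F1) and (F2). By \eqref{eq:local}, $\sum_ig_ig_i'$ converges uniformly to the diagonal matrix with entries
\[
\Big|\int_0^u\!\!\int(\bar j'p_t+\bar\kappa a)^2d\Pi_t(\gamma_\infty)\,da\Big|.
\]
The columns of the first component converge to independent two-sided Gaussian processes with independent increments. The $t$-th has variance rate $\int(\bar j'p_t+\bar\kappa u)^2Qee'Q\,d\Pi_t(\gamma_\infty)$ at $u$. Here products of means contribute $O(r_N)$. Covariances with the slope part are $O(r_N^{1/2})$ by (R1). Applying (F2) jointly shows that the two parts are asymptotically independent.

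In case (P), $Nr_N\to\|j_\infty\|^{-2}$, and each unit visits the window with probability $O(1/N)$. By \eqref{eq:local} and (F3), the points $(t,u_{i,t},X_i,e_i)$ in the window converge to the Poisson processes of Section \ref{sect:asy}. The centring tends to zero uniformly by \eqref{eq:local} and (C2). The limit has finitely many points, with distinct locations that avoid $0$ and the endpoints. The threshold part is a continuous function of such configurations, so it converges.

For independence in case (P), let $\alpha_i$ be the contribution of unit $i$ to a linear combination of the slope part. Let $\alpha_i'$ be its contribution to a linear statistic of the point process. Then $|\alpha_i|\le CR_i/\sqrt N$, and $\alpha_i'=0$ unless the unit visits the window. By (R1), the covariance of $\exp(\mathrm i\alpha_i)$ and $\exp(\mathrm i\alpha_i')$ is $O(N^{-3/2})$. Summing over $i$ shows that the joint characteristic function factorizes in the limit.
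\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lim}]
Since $Q_F\E Z=0$, w.p.a.1 formula \eqref{eq:L} also holds with
\begin{equation}\label{eq:B}
\hat Q=q(\bar X),\qquad B=q(\bar X)-q(\E\bar X).
\end{equation}
We have $\E\bar X\to A$, $Q=Q_A$, $\max_i\|Q\E X_i\|\to0$ and $Q\int e\bar D'dP=0$. By \eqref{eq:dq} and Lemmas \ref{lem:basic} and \ref{lem:lim}, uniformly on bounded sets of the local parameters,
\begin{equation}\label{eq:exp}
\mathcal L=2\tr[Q(Z-\E Z)]-2\int\bar D'QV_NA^+e\,dP-\tr(Q\Sigma)+o_p(1).
\end{equation}
The first two terms combine to give the influence function \eqref{eq:psi}.

In case (W), put $\bar c:=(0',c_0')'$ and $\vartheta:=\tau+\bar c$. Up to a term that depends on neither $\vartheta$ nor $s$, the limit of $\mathcal L$ is
\[
2\vartheta'\{G(s)+\Omega(s,\gamma_\infty)\bar c\}-\vartheta'\Omega(s,s)\vartheta .
\]
The matrix $\Omega(s,s)$ is uniformly positive definite by (R2), and the maximum over $\vartheta$ is $L(s)$. In cases (G) and (P) the limit is
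\[
2\tau'G(\gamma_\infty)-\tau'\Omega(\gamma_\infty,\gamma_\infty)\tau+\mathcal Y(u).
\]

Now $LR(\gamma_0)=\sup_{v,s}\mathcal L(v,s)-\sup_v\mathcal L(v,\gamma_0)$. By \eqref{eq:loc}, restricting both suprema to a large bounded set of local parameters changes them only with arbitrarily small probability. The restricted suprema converge in distribution, and their limits increase to the unrestricted ones as the set grows. This proves (a) and the first claim in (b). The second follows because $\sqrt N(\hat\theta-\theta_0)$ is tight and the limit is strictly concave in $\tau$.

For (c), (R2) and $Q\ne0$ imply that $\mathcal Y(u)\to-\infty$ as $|u|\to\infty$. In case (G), $\mathcal V'$ is a nonnegative quadratic polynomial, so $\mathcal V$ is either zero or strictly increasing. In the first case the unique maximizer is $0$. In the second, uniqueness holds because a continuous Gaussian process with nondegenerate increments attains its maximum at no more than one point (Kim and Pollard, 1990, Lemma 2.6). In case (P) with atomless jumps, the maximum is attained on a single interval of constancy. The function $SSR$ jumps only at the points $z_{i,t}$, whose rescaled locations converge. In both cases, (c) follows from this uniqueness and the tightness of $(\hat\gamma-\gamma_0)/r_N$.
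\end{proof}

\subsection{The bootstrap}

\begin{lemma}\label{lem:boot}
Under the conditions of Theorem \ref{th:ci} and \eqref{eq:conv}, there is a subsequence along which, almost surely, the bootstrap array is regular and convergent with the same limit $(P,\Pi,Q)$ as the sample.
\end{lemma}

\begin{proof}
Let $d_n:=\hat e_n-e_n$, which is $-D_n$ evaluated at the estimator. There $\rho=O_p(1)$, so $\sum_n\|d_n\|^2=O_p(1)$ by Lemma \ref{lem:basic} (d). Put $\Delta_n:=(1+\|X_n\|)\|d_n\|$. Since $\max_n\|X_n\|^2=O_p(\sqrt N)$, we have $\sum_n\Delta_n^2=O_p(\sqrt N)=o_p(Nh)$. If unit $n$ is drawn, then $R^*\le C(R_n+\Delta_n)$.

By construction,
\[
\int\varphi\,d\Pi^*_{N,t}(z)=\frac1{2Nh}\sum_n\I(|z_{n,t}-z|\le h)\,\E^*[\varphi(X^*,e^*)\mid n,\ z_t^*=z].
\]
If $|\varphi|\le CR^2$, then Lemma \ref{lem:max} and Assumption \ref{ass:mom} give, uniformly in $z\in\Gamma$,
\begin{equation}\label{eq:kern}
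\frac1{2Nh}\sum_n\I(|z_{n,t}-z|\le h)\varphi(X_n,e_n)=\frac1{2h}\int_{z-h}^{z+h}\!\!\int\varphi\,d\Pi_{N,t}(z')\,dz'+O_p\Big(\frac1{\sqrt Nh}\Big).
\end{equation}
Let $\varphi$ be bounded and Lipschitz. The conditional expectation above then differs from $\varphi(X_n,e_n)$ by at most $C(h+\|d_n\|)$, and these differences contribute $O_p(h+1/(\sqrt Nh))$. By \eqref{eq:conv}, $\int\varphi\,d\Pi^*_{N,t}(z)\to_p\int\varphi\,d\Pi_t(z)$ uniformly on $\Gamma$.

Next take $\varphi=R^2\I(R>M)$ in \eqref{eq:kern}, and use
\[
(R+\Delta)^2\I(R+\Delta>2M)\le4R^2\I(R>M)+4\Delta^2 .
\]
This gives $\sup_{z\in\Gamma}\int R^2\I(R>CM)\,d\Pi^*_{N,t}(z)\le C/M^2+o_p(1)$. The same arguments without the kernel give the corresponding two statements for $\bar P^*_N$.

Apply a diagonal argument over integers $M$ and a countable convergence-determining class of functions $\varphi$. This yields a subsequence along which all the $o_p(1)$ terms vanish almost surely. The bootstrap units are identically distributed, so (R1) and (C1) follow. The integrands in (R2) are bounded and continuous, so (R2) passes from the sample to the limit, and from the limit to the bootstrap. The first part of (C2) concerns only the limit. The second holds because $\E^*[Qe^*\otimes W^*(s)]\to\int Qe\otimes W(s)\,dP=0$.
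\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ci}]
Pass to a subsequence along which \eqref{eq:conv}, one of the three cases, and Lemma \ref{lem:boot} hold. By Theorems \ref{th:rate} and \ref{th:free}, we may also assume that, almost surely for large $N$, the estimator of $\delta_0$ is within $\ell_N$ of it, and that $\hat m=m$ when $n=1$. Statements about the bootstrap are conditional on such a realization.

Let $n=1$. The added noise has mean zero, so $\E^*\bar X^*=\bar X$, which converges to $A$. In particular, $Q\E^*X_i^*\to0$. Expanding the criterion in step 3 shows that $LR^*$ is the same functional of the bootstrap array as $LR(\gamma_0)$ is of the sample. Namely, it is $\sup_{v,s}\mathcal L-\sup_v\mathcal L(v,\gamma_N)$, with $\mathcal L$ given by \eqref{eq:L} and \eqref{eq:B}. The term in $\E^*$ in step 3 is what produces this $B$. The arguments for \eqref{eq:loc} and \eqref{eq:exp} therefore apply to the bootstrap array.

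(a) For $n=1$, it follows that $LR(\gamma_0)$ and $LR^*$ at $(\gamma_0,\delta_0)$ have the same limit in distribution, say $\Lambda$. Let $x_\phi$ be its smallest $1-\phi$ quantile. Then $\liminf cv_1(\gamma_0,\delta_0)\ge x_\phi$. Since $\delta_0$ lies in the set over which $cv_1$ is maximized,
\[
\liminf\Prob(\gamma_0\in CI_1)\ge\liminf\Prob(LR(\gamma_0)<x_\phi+\iota/2)\ge\Prob(\Lambda<x_\phi+\iota/2)\ge1-\phi .
\]
For $n=2$, \eqref{eq:T0} gives $\inf_\theta\mathcal T(\theta,\gamma_0)\le\mathcal T^\circ$. Lemma \ref{lem:basic} localizes the supremum in $\mathcal T^\circ$, and shows that $Q_F$ may be replaced by $Q$ at a cost of $o_p(1)$. By Lemma \ref{lem:lim}, $\mathcal T^\circ$ and its bootstrap analogue with $Q$ then have the same limit in distribution. That analogue is at most $\mathcal T^*$, because a projection does not increase the norm. So $\liminf cv_2(\gamma_0,\delta_0)$ is at least the quantile of this limit, and the same display applies.

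(b) By Lemma \ref{lem:basic}, $LR^*$ and $\mathcal T^*$ are bounded in bootstrap probability along every sequence $\gamma_N\in\Gamma$ and every bounded sequence $\delta_N$. Hence $cv_n(\gamma,\delta)$ is bounded for large $N$, uniformly over $\gamma\in\Gamma$ and bounded $\delta$; otherwise we could choose a sequence along which it diverges. The critical values in $CI_n$ are thus $O_p(1)$ uniformly in $\gamma$. By \eqref{eq:LRlow} and \eqref{eq:Tlow}, $\sup_{s\in CI_n}\mathcal I(|s-\gamma_0|)=O_p(1)$, which is the claim.

(c) Let $\delta_N$ be any sequence within $2\ell_N$ of $\delta_0$. Replacing $\delta_0$ by $\delta_N$ changes $(Nr_N)^{1/2}j$ and $(Nr_N^3)^{1/2}\kappa$ by $O(r_N^{1/2}\log N)=o(1)$. The larger of the norms of these two quantities is one, so $r_N$ changes by a factor that tends to one. Thus $(\gamma_0,\delta_N)$ is in the same case as $(\gamma_0,\delta_0)$, with the same constants, and $cv_1(\gamma_0,\delta_N)\to x_\phi$. Since the sequence was arbitrary, the supremum over $\delta$ also converges to $x_\phi$.
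\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Andrews, D. W. K., and X. Shi (2013). Inference based on conditional moment inequalities. \emph{Econometrica} 81, 609--666.
\item Barassi, M., Y. Karavias and C. Zhu (2023). Threshold regression in heterogeneous panel data with interactive fixed effects. arXiv:2308.04057.
\item Baraud, Y., L. Birg\'e and M. Sart (2017). A new method for estimation and model selection: $\rho$-estimation. \emph{Inventiones Mathematicae} 207, 425--517.
\item Berger, R. L., and D. D. Boos (1994). P values maximized over a confidence set for the nuisance parameter. \emph{Journal of the American Statistical Association} 89, 1012--1016.
\item Birg\'e, L. (2006). Model selection via testing: An alternative to (penalized) maximum likelihood estimators. \emph{Annales de l'Institut Henri Poincar\'e B} 42, 273--325.
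\item Chan, K. S. (1993). Consistency and limiting distribution of the least squares estimator of a threshold autoregressive model. \emph{Annals of Statistics} 21, 520--533.
\item Cho, H., and C. Kirch (2022). Bootstrap confidence intervals for multiple change points based on moving sum procedures. arXiv:2106.12844.
\item Ditzen, J., Y. Karavias and J. Westerlund (2026). Threshold regression for fixed-$T$ panel data with interactive fixed effects. \emph{Oxford Bulletin of Economics and Statistics}, doi:10.1111/obes.70102; arXiv:2606.12184.
\item Gong, W., and M. H. Seo (2022). Bootstraps for dynamic panel threshold models. arXiv:2211.04027.
\item Grigelionis, B. (1963). On the convergence of sums of random step processes to a Poisson process. \emph{Theory of Probability and Its Applications} 8, 177--182.
\item Hall, P., and J. L. Horowitz (1996). Bootstrap critical values for tests based on generalized-method-of-moments estimators. \emph{Econometrica} 64, 891--916.
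\item Hansen, B. E. (1999a). Threshold effects in non-dynamic panels: Estimation, testing, and inference. \emph{Journal of Econometrics} 93, 345--368.
\item Hansen, B. E. (1999b). The grid bootstrap and the autoregressive model. \emph{Review of Economics and Statistics} 81, 594--607.
\item Hansen, B. E. (2000). Sample splitting and threshold estimation. \emph{Econometrica} 68, 575--603.
\item Hidalgo, J., H. Lee, J. Lee and M. H. Seo (2022). Minimax risk in estimating kink threshold and testing continuity. arXiv:2203.00349.
\item Hidalgo, J., J. Lee and M. H. Seo (2019). Robust inference for threshold regression models. \emph{Journal of Econometrics} 210, 291--309.
\item Juodis, A. (2022). A regularization approach to common correlated effects estimation. \emph{Journal of Applied Econometrics} 37, 788--810.
\item Kim, J., and D. Pollard (1990). Cube root asymptotics. \emph{Annals of Statistics} 18, 191--219.
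\item Miao, K., K. Li and L. Su (2020). Panel threshold models with interactive fixed effects. \emph{Journal of Econometrics} 219, 137--170.
\item Pesaran, M. H. (2006). Estimation and inference in large heterogeneous panels with a multifactor error structure. \emph{Econometrica} 74, 967--1012.
\item Pollard, D. (1990). \emph{Empirical Processes: Theory and Applications}. Institute of Mathematical Statistics, Hayward.
\item Seijo, E., and B. Sen (2011). Change-point in stochastic design regression and the bootstrap. \emph{Annals of Statistics} 39, 1580--1607.
\item Yu, P. (2014). The bootstrap in threshold regression. \emph{Econometric Theory} 30, 676--714.
\item Yu, P., and P. C. B. Phillips (2023). Calibrating the confidence intervals in threshold regression. Working paper, University of Hong Kong.
\item Zhu, Y. (2019). How well can we learn large factor models without assuming strong factors? arXiv:1910.10382.
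\end{list}
\end{document}
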